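\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\newtheorem*{propD}{Proposition D}

\newcommand{\hh}{\mathbb{H}^3}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\inj}{Inj}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Out}{Out}

\title[Surface bundles in finite covers: a counting proof.]{Surface bundles in finite covers of hyperbolic 3-manifolds: a counting proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M'$ be a degree $d$ cover of a closed hyperbolic 3-manifold $M$, cut by a pseudo-minimal surface into $q$ compression bodies of complexity at most $c$. Renard proved that a component of this surface is a fiber if the negative boundaries of the compression bodies are incompressible and $k\,c\ln c<\ln\ln(d/q)$, where $k$ is explicit in the volume and injectivity radius of $M$. We give a short proof by counting normal surfaces. It requires only $k\,c\ln c<\ln(d/q)$, and it dispenses with incompressibility, as Renard conjectured one could.
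\end{abstract}

\maketitle

\section*{Introduction}

Every closed hyperbolic 3-manifold has a finite cover that fibers over the circle, as conjectured by Thurston and proved by Agol \cite{Ag}. This does not tell us whether a given cover fibers. Renard \cite{Ren} found an explicit sufficient condition, in terms of a splitting of the cover into compression bodies. The purpose of this article is to give a short proof of her theorem.

We keep her terminology. For a connected closed surface $S$ put $\chi_-(S)=\max\{0,-\chi(S)\}$, and for a compression body $C$ put $\chi_-(C)=\chi_-(\partial_+C)$. Handlebodies count as compression bodies, and covers are connected. A connected two-sided surface in a closed 3-manifold is a \textbf{fiber} if it cuts the manifold into $I$-bundles. The manifold is then a bundle over the circle with this fiber, or the union of two twisted $I$-bundles along it.

\begin{df}
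A closed orientable embedded surface is \textbf{pseudo-minimal} if each of its components is either minimal, or obtained from a non-orientable minimal surface by taking the boundary of a regular neighborhood and possibly adding one vertical tube. As in \cite{Ren}, the neighborhoods and tubes may be taken as thin as one wishes.
\end{df}

\begin{thmA}
Let $M$ be a closed, connected, oriented hyperbolic 3-manifold. Put $\epsilon=\frac12\inj(M)$ and
\[
r=\frac{\min\{\epsilon,1\}}{10},\qquad
a=\left\lceil \frac{10^{17}\,(1+\vol(M))}{r^3}\right\rceil,\qquad
k=14\,a\log_2(2a).
\]
Let $M'\to M$ be a cover of finite degree $d$, and let $F\subset M'$ be a pseudo-minimal surface which cuts $M'$ into compression bodies $C_1,\dots,C_q$. Put $c=\max_j\chi_-(C_j)$ and $F^-=\bigcup_j\partial_-C_j$. If
\[
k\,c\ln c<\ln\frac dq,
\]
then some component of $F^-$ is a fiber of $M'$.
\end{thmA}

This contains \cite[Theorem A]{Ren}, which has $\ln\ln(d/q)$ in place of $\ln(d/q)$ and assumes that $F^-$ is incompressible. That the latter assumption can be dropped is Conjecture $(*)$ of \cite{Ren}. Renard's lower bound for the genus of strongly irreducible splittings improves by a logarithm as well.

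\begin{cor}\label{cor-strong}
If $F$ is a strongly irreducible Heegaard surface in a cover of $M$ of degree $d$, then $k\,\chi_-(F)\ln\chi_-(F)\geq\ln(d/2)$.
\end{cor}

Criteria of this kind originate with Lackenby \cite{Lac}, who treated regular covers and obtained polynomial bounds for them. Maher \cite{Mah} removed regularity for splittings of bounded complexity, and Renard's proof is a quantitative version of his. It completes one of the compression bodies to a negatively curved manifold, sweeps it out by simplicial surfaces, and performs surgery on their thin parts. It then passes in turn to nested, homotopic, embedded and parallel surfaces, using Gabai's theorem on the singular norm, and finally glues two of the surfaces together. More recently Biringer \cite{Bir} extended Maher's theorem to covers of bounded rank. His proof rests on the structure theory of \cite{BiSo}, on geometric limits and on Thurston's covering theorem, and it gives no explicit constants.

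Of all these tools we keep only the sweepout, and we estimate only its area. It yields a growing family of regions in $M'$ bounded, away from a small exceptional set, by normal surfaces with $O(c)$ discs. Such a surface projects to $M$ according to one of $c^{O(c)}$ patterns. We look at each of its components \emph{in the cover of $M$ defined by its own fundamental group}. If they all bound there, the pattern determines the volume enclosed in $M'$, so it cannot recur as the region grows. If a component does not bound, its cover contains an incompressible surface of genus $O(c)$, and its pattern cannot occur often unless $F^-$ contains a fiber. In the absence of a fiber the family is therefore short, and this bounds $d$.

Several ingredients are borrowed. Applying the pigeonhole principle to patterns over $M$ is Maher's idea. Straightened sweepouts obtained from flips come from Bachman, Cooper and White \cite{BCW}; we use them in the form of layered triangulations \cite{JR}, whose small width is exploited in \cite{HS}. The argument that makes the regions grow monotonically is due to Bienstock and Seymour \cite{BiSe}. Proposition D follows Lackenby \cite{Lac}, who compresses a normal surface, makes it minimal, and counts its translates meeting $F$. What we add is the dichotomy above, with its volume argument. It supplies covering maps that do the work of Lackenby's deck transformations when $M'$ is not regular.

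\medskip
\noindent\textbf{Outline of the paper:} Section \ref{sec-background} fixes a triangulation of $M$ and records three standard estimates. Section \ref{sec-main} deduces Theorem A from Propositions B, C and D, and then proves them. Section \ref{sec-strong} derives Corollary \ref{cor-strong}.

\section{Background on compression bodies and triangulations.}\label{sec-background}

The notation of Theorem A is in force throughout.

A \textbf{compression body} $C$ is a connected orientable 3-manifold obtained by attaching 1-handles either to a ball, or to the side $\Sigma\times\{1\}$ of $\Sigma\times[0,1]$ for a closed surface $\Sigma$. Its negative boundary $\partial_-C$ is empty in the first case and is $\Sigma\times\{0\}$ in the second. The rest of the boundary is $\partial_+C$. Thus $\pi_1C$ is the free product of a free group and the fundamental groups of the components of $\partial_-C$.

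A minimal surface in a hyperbolic 3-manifold has curvature at most $-1$, so all components of $F$ have genus at least two. Hence $|\chi(\partial C_j)|\leq 2c$, and since $F$ appears twice in the boundaries of the $C_j$,
\begin{equation}\label{eq-chi}
c\geq2,\qquad |\chi(F)|\leq qc.
\end{equation}

Triangulations of surfaces and compression bodies need not be simplicial: any simplices with affine face identifications are allowed.

\begin{lm}\label{lm-body}
Each $C_j$ has a triangulation with at most $250c$ tetrahedra.
\end{lm}

\begin{proof}
Let $g\leq c$ be the genus of $\partial_+C_j$, and let $\Sigma$ be $\partial_-C_j$ or the boundary of the ball. There are at most $g$ handles. Triangulate $\Sigma$ with at most $4g$ triangles. Then insert disjoint small triangles to serve as the feet of the handles, each at the cost of six more triangles. Now $\Sigma$ has at most $16g$ triangles, and $C_j$ consists of one prism or cone over each of them and one prism for each handle. Cut each prism into $14$ tetrahedra, by coning its square faces and then the prism itself from their centers. The total is at most $14\cdot17g\leq250c$.
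\end{proof}

We triangulate $M$ by the usual construction of J{\o}rgensen and Thurston \cite[\S5.11]{Th}. Take a maximal set of points at mutual distances at least $2r$. The cells of its Delaunay decomposition are convex polyhedra inscribed in balls of radius less than $2r$, and they embed since $\inj(M)\geq20r$. Order the points, and subdivide the cells in order of increasing dimension by coning each from its first vertex. Give every cover of $M$, finite or not, the lift of this simplicial triangulation. The volume $v(\rho)$ of a hyperbolic ball of radius $\rho\leq1$ lies between $4\rho^3$ and $6\rho^3$, so the following properties hold.

\begin{enumerate}
\item[(T1)] The open balls of radius $r$ about the vertices are disjoint, every point is within $2r$ of a vertex, and tetrahedra have diameter less than $4r$.
\item[(T2)] A ball of radius $9r$ contains at most $v(10r)/v(r)\leq1500$ vertices, and so at most $\binom{1500}{4}<10^{12}$ tetrahedra.
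\item[(T3)] The number $t$ of tetrahedra of $M$ is at most $10^{12}\vol(M)/r^3$. In particular $15t\leq a$.
\end{enumerate}

The next estimate is an explicit form of \cite[Lemma 13]{Lac}.

\begin{lm}\label{lm-minimal}
Let $S$ be a closed immersed minimal surface, possibly branched, in a cover of $M$. At most $a|\chi(S)|$ vertices lie within $3r$ of $S$.
\end{lm}

\begin{proof}
By the monotonicity formula, $S$ has area at least $\pi r^2$ in the ball of radius $r$ about any of its points, hence in the ball of radius $4r$ about any of the vertices in question. By (T2), no point lies in more than $1500$ of the latter balls. By Gauss--Bonnet, $\area(S)\leq2\pi|\chi(S)|$. So there are at most $3000|\chi(S)|/r^2$ such vertices.
\end{proof}

\begin{lm}\label{lm-iso}
If a polyhedral surface divides a hyperbolic ball of radius $5r$ into two parts, not necessarily connected, each of volume at least $v(r)/3$, then its area is at least $r^2/5$.
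\end{lm}

\begin{proof}
Pull back to a Euclidean ball by the exponential map. This does not increase areas, and it divides volumes by at most $(2\sinh\frac12)^2<4/3$, so both parts have Euclidean volume at least $r^3$. On a convex Euclidean domain of diameter $D$, functions of mean zero satisfy $\|u\|_1\leq\frac D2\|\nabla u\|_1$ \cite{AD}. By approximation this applies to the indicator function of one part minus its mean. It shows that the smaller volume is at most $5r$ times the area of the dividing surface.
\end{proof}

\section{Finding a fiber.}\label{sec-main}

\subsection{Main theorem.}

Put $n=ac$. We shall show that $d\leq q\,n^{14n}$ unless a component of $F^-$ is a fiber.

A set $W$ of vertices of $M'$ \textbf{splits} a tetrahedron if it contains some but not all of its vertices. Extend the indicator function of $W$ over $M'$, affinely in barycentric coordinates. Let $R(W)$ be the region where it is at least $1/2$, and let $Z(W)=\partial R(W)$, with the boundary orientation. This is a closed embedded normal surface. It consists of one disc, a triangle or a quadrilateral, in each tetrahedron split by $W$.

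\begin{df}
A \textbf{small surface} is a union of components of some $Z(W)$ having at most $n$ discs in all. Two small surfaces have the same \textbf{pattern} if there is an orientation-preserving homeomorphism between them which commutes with the projections to $M$.
\end{df}

\begin{lm}\label{lm-patterns}
There are at most $n^{5n}$ patterns.
\end{lm}

\begin{proof}
Number the discs of a small surface. For each disc record its oriented image in $M$, and the number of the disc across each of its sides. These data determine the pattern. There are $14t$ possible images, one for each proper non-empty set of vertices of a tetrahedron of $M$, and a disc has at most four sides. So there are at most $(14tn^4+1)^n$ patterns, and (T3) applies.
\end{proof}

Let $Z$ be a connected small surface, and let $N_Z\to M$ be the cover associated to the image of $\pi_1Z\to\pi_1M$. It may be finite or infinite. The projection $Z\to M$ lifts to a map $\iota\colon Z\to N_Z$. If $h\colon Z\to Z'$ is a homeomorphism showing that $Z'$ has the same pattern as $Z$, then $h$ is a lift to $M'$ of the same projection. The lifting criterion therefore gives
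\begin{equation}\label{eq-lift}
\text{a covering map } f\colon N_Z\to M' \text{ over } M \text{ such that } f\circ\iota=h.
\end{equation}
In particular $\iota$ is an embedding.

\begin{df}
An \textbf{essential surface} is a connected small surface $Z$ such that $\iota(Z)$ is non-zero in $H_2(N_Z;\zz)$.
\end{df}

This depends only on the pattern of $Z$. An essential surface in this sense may well be compressible, and may bound in $M'$.

The proof of Theorem A rests on three propositions, proved in the next three subsections.

\begin{propB}[Ordering the vertices]
One can order the vertices of $M'$, and declare at most $qn$ tetrahedra to be \textbf{exceptional}, so that every set of consecutive vertices splits at most $n$ non-exceptional tetrahedra.
\end{propB}

\begin{propC}[Patterns that bound]
Let $\emptyset\neq W\subsetneq W'$ be sets of vertices of $M'$. If $Z(W)$ and $Z(W')$ are small and have no essential component, then their patterns differ.
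\end{propC}

\begin{propD}[Essential patterns]
If no component of $F^-$ is a fiber, then at most $q\,n^{3n}$ essential surfaces have any given pattern.
\end{propD}

\begin{proof}[Proof of Theorem A]
Suppose that no component of $F^-$ is a fiber. Order the vertices as in Proposition B. Mark the vertices of every tetrahedron which is exceptional or meets an essential surface. By Lemma \ref{lm-patterns} and Proposition D, the number $e$ of marked vertices satisfies
\[
e\leq 4qn+4n\cdot n^{5n}\cdot q\,n^{3n}\leq 8q\,n^{8n+1}.
\]

Let $x_1,\dots,x_\ell$ be consecutive unmarked vertices, and put $W_i=\{x_1,\dots,x_i\}$. A tetrahedron split by $W_i$ has an unmarked vertex, so it is not exceptional and meets no essential surface. Hence each $Z(W_i)$ is small and has no essential component. By Proposition C these surfaces have distinct patterns, so $\ell\leq n^{5n}$.

Since $M'$ has at least $d$ vertices, we obtain
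\[
d\leq(e+1)(n^{5n}+1)\leq q\,n^{14n}.
\]
As $c\geq2$, it follows that $\ln(d/q)\leq14\,ac\ln(ac)\leq k\,c\ln c$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Proposition B: from a sweepout to an ordering.}

A \textbf{geodesic triangle} in $M'$ is the projection of the convex hull of three points of $\hh$. It may be very long or degenerate, but its area is less than $\pi$.

\begin{lm}\label{lm-sweep}
There is a family of sets $\Omega_s\subset M'$, parametrized by an interval $[0,m]$, whose indicator functions form a continuous path from $0$ to $1$ in $L^1(M')$, with the following property. Each $\Omega_s$ is a union of components of $M'\setminus(Y\cup Y_s)$, where $Y$ is a fixed union of at most $1000qc$ geodesic triangles and $Y_s$ is a union of at most $1000c+4$ geodesic triangles.
\end{lm}

\begin{proof}
Triangulate the $C_j$ separately by Lemma \ref{lm-body}. Each component $T$ of $F$ receives two triangulations, one from each side, with at most $1000c$ triangles each. In the one with fewer vertices, subdivide triangles into three until the numbers of vertices agree. Two triangulations of a closed surface with the same vertices are related by diagonal flips and isotopy \cite{Ha}. So after an isotopy of the second triangulation, extended over a collar in its compression body, the first is joined to the second by subdivisions and flips. All intermediate triangulations have at most $1000c$ triangles.

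Realize each move by laying a tetrahedron on the one or two triangles that disappear, its other faces being the new triangles, and map this tetrahedron into $T$ by flattening it. Insert the resulting stacks between the $C_j$. We get a complex of tetrahedra with faces glued in pairs, and a map from it to $M'$ which is one-to-one over $M'\setminus F$, hence of degree one modulo $2$. Straighten this map: lift each simplex to $\hh$ and replace it by the geodesic simplex with the same vertices, parametrized by barycentric coordinates in the hyperboloid model. This respects the gluings and the homotopy class. List the straightened tetrahedra as $\tau_1,\dots,\tau_m$, starting with those of the $C_j$ and then running through the stacks one after another.

Let $Y$ be the union of the faces of the $\tau_i$ that come from the $C_j$. A face in the boundary of the mod $2$ chain $\tau_1+\dots+\tau_i$ either lies in $Y$, or belongs to the triangulation reached at step $i$ in the current stack. For $s\in(i,i+1]$, let $\tau(s)$ be a tetrahedron which grows inside $\tau_{i+1}$ from one face to the whole, as its fourth vertex slides along an edge. The boundary of the mod $2$ chain
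\[
\tau_1+\dots+\tau_i+\tau(s)
\]
lies in $Y\cup Y_s$, where $Y_s$ consists of the current triangulation, if any, and the faces of $\tau(s)$. The mod $2$ local degree of this chain is locally constant off $Y\cup Y_s$. Let $\Omega_s$ be the set where it equals one, and let $\Omega_0=Y_0=\emptyset$. Then $\Omega_m$ has full volume. The volume of the symmetric difference of $\Omega_s$ and $\Omega_{s'}$ is at most the volume added to the chain between the two times, which gives continuity.
\end{proof}

From now on, vertices and tetrahedra are again those lifted from $M$. For each tetrahedron $\sigma$ of $M'$ choose a ball $B_\sigma$ of radius $5r$ centered at one of its vertices. By (T1) it contains the balls of radius $r$ about all four vertices, and by (T2) no point lies in $B_\sigma$ for more than $10^{12}$ tetrahedra $\sigma$. Say that $\sigma$ is \textbf{close} to a union $A$ of geodesic triangles if $\area(A\cap B_\sigma)\geq r^2/10$. Then at most $10^{13}\area(A)/r^2$ tetrahedra are close to $A$.

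We have $\area(Y)\leq10^4qc$, $\area(Y_s)\leq10^4c$ and $10^{17}/r^2\leq a/2$. So at most $qn$ tetrahedra are close to $Y$, and at most $n/2$ are close to any one $Y_s$. Declare those close to $Y$ to be exceptional, and write $b(W)$ for the number of non-exceptional tetrahedra split by $W$.

\begin{lm}\label{lm-path}
There is a sequence of sets of vertices $W_0,\dots,W_p$, from the empty set to the set of all vertices, such that $|W_{i+1}\setminus W_i|\leq1$ and $b(W_i)\leq n/2$ for all $i$.
\end{lm}

\begin{proof}
For a vertex $x$, let $\theta_s(x)$ be the proportion of the ball $B(x,r)$ lying in $\Omega_s$. Suppose that
\begin{equation}\label{eq-adapted}
\theta_s\geq1/3 \text{ on } W\qquad\text{and}\qquad\theta_s\leq2/3 \text{ off } W.
\end{equation}
If $W$ splits $\sigma$, then $\Omega_s$ and its complement each have volume at least $v(r)/3$ in $B_\sigma$. By Lemma \ref{lm-iso}, $\sigma$ is close to $Y$ or to $Y_s$. Hence $b(W)\leq n/2$.

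Subdivide $[0,m]$ so finely that each $\theta_s(x)$ changes by at most $1/6$ between successive times $s$ and $s'$. Pass from $\{\theta_s\geq1/2\}$ to $\{\theta_{s'}\geq1/2\}$ by adding or removing the vertices of their symmetric difference one at a time. Every set met on the way satisfies \eqref{eq-adapted}. Since $\theta_0=0$ and $\theta_m=1$, this gives the required sequence.
\end{proof}

\begin{proof}[End of the proof of Proposition B]
We make the sequence increasing, following \cite{BiSe}. A tetrahedron split by $W\cap W'$ or by $W\cup W'$ is split by $W$ or by $W'$. If it is split by both of the former sets, it is split by both of the latter. Therefore
\[
b(W\cap W')+b(W\cup W')\leq b(W)+b(W').
\]
Among the sequences of a given length satisfying Lemma \ref{lm-path}, choose one that minimizes $\sum b(W_i)$, and subject to this minimizes $\sum|W_i|$. Suppose that $W_i\not\subset W_{i+1}$. Then neither set is an end of the sequence. If $b(W_i\cup W_{i+1})<b(W_{i+1})$, replace $W_{i+1}$ by the union. Otherwise $b(W_i\cap W_{i+1})\leq b(W_i)$, and we replace $W_i$ by the intersection. In both cases each set still has at most one vertex outside its predecessor, and minimality is contradicted.

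So the sequence is increasing. Order the vertices by their time of appearance. A set of consecutive vertices has the form $W_j\setminus W_i$, and a tetrahedron which it splits is split by $W_i$ or by $W_j$. Hence $b(W_j\setminus W_i)\leq n$.
\end{proof}

\subsection{Proof of Proposition C: from patterns to volumes.}

Suppose that $Z(W)$ and $Z(W')$ have the same pattern. Each component $Z$ of $Z(W)$ then corresponds to a component $Z'$ of $Z(W')$. By \eqref{eq-lift} there are covering maps $f_Z,f'_Z\colon N_Z\to M'$ over $M$ which take $\iota(Z)$ to $Z$ and to $Z'$, with their orientations. As $Z$ is not essential, $\iota(Z)$ bounds a finite, piecewise smooth, integral 3-chain $w_Z$ in $N_Z$. Thus
\[
R(W)-\sum_Zf_Z(w_Z)\qquad\text{and}\qquad R(W')-\sum_Zf'_Z(w_Z)
\]
are integral 3-cycles in $M'$. The integral of the volume form over each of them is an integer multiple of $\vol(M')$. The maps $f_Z$ and $f'_Z$ are orientation-preserving local isometries, so the two sums contribute equally to these integrals. It follows that
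\[
\vol(R(W'))-\vol(R(W))\in\vol(M')\,\zz.
\]
This is impossible, since $\emptyset\neq W\subsetneq W'$ gives $0<\vol(R(W))<\vol(R(W'))\leq\vol(M')$.\qed

\subsection{Proof of Proposition D: from repeated patterns to a fiber.}

Write $M=\hh/\Gamma$ and $M'=\hh/\Gamma'$ with $\Gamma'\subset\Gamma$. The group $\Gamma$ is torsion-free, and its non-trivial elements have cyclic centralizers. We recognize fibers by the following classical argument, whose last step is the same as in \cite{Mah}.

\begin{lm}\label{lm-fiber}
Let $T\subset M'$ be a closed, connected, orientable, embedded, $\pi_1$-injective surface of genus at least two. Let $\Lambda$ be a subgroup of finite index in $\pi_1T\subset\Gamma'$, and let $\widehat\Lambda$ be its normalizer in $\Gamma$. If $[\widehat\Lambda:\Lambda]>|\chi(\Lambda)|$, then $T$ is a fiber.
\end{lm}

\begin{proof}
If a surface group has finite index in a torsion-free group, the index divides its Euler characteristic \cite[\S IX.6]{Br}. So $\widehat\Lambda/\Lambda$ is infinite. The centralizer of $\Lambda$ in $\Gamma$ is trivial, so this quotient embeds in $\Out(\Lambda)$, which is virtually torsion-free \cite[Theorems 6.9 and 8.1]{FM}. Hence some $\gamma\in\widehat\Lambda$ has infinite order modulo $\Lambda$. The group $G=\langle\Lambda,\gamma\rangle\cong\Lambda\rtimes\zz$ is the fundamental group of a closed aspherical mapping torus, so $H_3(G;\zz/2)\neq0$. Therefore $\hh/G$ is compact, and $G$ has finite index in $\Gamma$.

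Let $X$ be a component of $M'$ cut along $T$, with a base point chosen so that $\pi_1T\subset\pi_1X\subset\Gamma'$. It is irreducible and aspherical, with non-empty boundary, so $\pi_1X$ has infinite index in $\Gamma$. Every subgroup of $G$ strictly containing $\Lambda$ has finite index. Hence $G\cap\pi_1X=\Lambda$, and $\Lambda$ has finite index in $\pi_1X$. A compact orientable irreducible 3-manifold whose group contains, with finite index, the group of a closed surface of genus at least two is an $I$-bundle \cite[Theorem 10.6]{Hem}. So $T$ is a fiber.
\end{proof}

\begin{proof}[Proof of Proposition D]
Let $Z$ be an essential surface, and write $N=N_Z=\hh/H$ with $H\subset\Gamma$. By \eqref{eq-lift}, it suffices to show that there are at most $q\,n^{3n}$ covering maps $f\colon N\to M'$ over $M$.

\smallskip
\noindent\emph{A minimal surface in $N$.} Among the closed, connected, oriented, embedded surfaces which are non-zero in $H_2(N;\zz)$, let $S$ have least genus. It is incompressible, since a compression would produce such a surface of smaller genus. By the loop theorem it is $\pi_1$-injective. It is not a sphere because $\pi_2N=0$, and not a torus because $\Gamma$ contains no $\zz^2$. The surface $Z$ has at most $n$ discs and at most twice as many edges as discs, so $-\chi(Z)\leq n$. Hence $\Lambda=\pi_1S\subset H$ satisfies
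\[
2\leq|\chi(\Lambda)|\leq n.
\]
A $\pi_1$-injective map from a closed orientable surface of positive genus to a closed hyperbolic 3-manifold is homotopic to a possibly branched minimal immersion \cite{SY,SU}. Apply this to $S\to M$ and lift the homotopy, to obtain a minimal map $\mu\colon S\to N$ homotopic to the inclusion.

\smallskip
\noindent\emph{The maps for which $f\mu(S)$ meets $F$.} Each component $T$ of $F$ lies within $r$ of a closed minimal surface $T_0$ with $|\chi(T_0)|\leq|\chi(T)|$. By Lemma \ref{lm-minimal} and \eqref{eq-chi}, at most $aqc=qn$ vertices of $M'$ lie within $2r$ of $F$. By the same lemma, at most $an\leq n^2$ vertices of $N$ lie within $2r$ of $\mu(S)$. If $f\mu(S)$ meets $F$, then by (T1) the map $f$ takes one of the latter vertices to one of the former. A covering map over $M$ is determined by its value at a single point, so there are at most $qn^3$ such maps.

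\smallskip
\noindent\emph{The other maps.} Now $f\mu$ is a $\pi_1$-injective map into some $C_j$. The group $\Lambda$ is freely indecomposable and not free. By the Kurosh subgroup theorem, its image in $\pi_1C_j$ is conjugate to a subgroup of $\pi_1T$, for some component $T$ of $\partial_-C_j$. This subgroup has finite index, since subgroups of infinite index in $\pi_1T$ are free. It injects into $\Gamma'$, so the kernel of $\pi_1T\to\Gamma'$ is finite, hence trivial.

Fix a copy of $\pi_1T$ in $\Gamma'$ for each $\pi_1$-injective component $T$ of $F^-$. The map $f$ is induced by an element $\gamma\in\Gamma$, and it corresponds exactly to the coset $\Gamma'\gamma$. By what we have just seen, we can choose $\gamma$ in this coset so that
\[
\Lambda_f=\gamma\Lambda\gamma^{-1}
\]
is a subgroup of one of the fixed groups $\pi_1T$. Its index is $j=\chi(S)/\chi(T)$. If $T$ has genus $g$, then $2gj\leq2|\chi(S)|\leq2n$. Counting actions on $j$ points shows that $\pi_1T$ has at most $(j!)^{2g}\leq j^{2gj}\leq n^{2n}$ subgroups of index $j$. By \eqref{eq-chi} there are at most $qn$ choices of $T$, and so at most $q\,n^{2n+1}$ possibilities for $\Lambda_f$.

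Each possibility arises from at most $n$ maps. Indeed, suppose that $\gamma_0,\dots,\gamma_n$ come from distinct maps and give the same subgroup $\Lambda_f\subset\pi_1T$. The elements $\gamma_i\gamma_0^{-1}$ normalize $\Lambda_f$. They lie in distinct right cosets of $\Gamma'$, hence of $\Lambda_f$. Since $n+1>|\chi(\Lambda_f)|$, Lemma \ref{lm-fiber} shows that $T$ is a fiber, which was excluded.

\smallskip
Altogether there are at most $qn^3+q\,n^{2n+2}\leq q\,n^{3n}$ maps $f$.
\end{proof}

\section{Strong Heegaard genus.}\label{sec-strong}

\begin{proof}[Proof of Corollary \ref{cor-strong}]
In a closed oriented hyperbolic 3-manifold, a strongly irreducible Heegaard surface is isotopic to a pseudo-minimal one. This was announced by Pitts and Rubinstein and proved by Ketover, Liokumovich and Song \cite{KLS}. So we are in the setting of Theorem A, with $q=2$ and $c=\chi_-(F)$. The conclusion of the theorem fails because $F^-$ is empty. Hence $k\,c\ln c\geq\ln(d/2)$.
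\end{proof}

\end{document}
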